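\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CSS}{\mathcal P_{\rm c}}
\newcommand{\win}{\mathsf{in}}
\newcommand{\wout}{\mathsf{out}}
\newcommand{\Fl}{\mathcal F}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Undecidability of Minkowski Indecomposability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{indecomposable convex body, Minkowski sum, convex algebra, one-point extensions, undecidability}

\begin{abstract}
A convex body is indecomposable if all its Minkowski summands are homothetic to it. Such bodies are the building blocks for Minkowski addition, and they govern how termination can be added to convex sets of probability distributions. They are known in the plane, and among polytopes they can be recognised by linear algebra. Describing them in general is a long-standing problem.

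In this paper we show that there is no effective description in any dimension $n\geq4$. Indecomposability of semialgebraic convex bodies in $\R^n$ is $\Pi^0_2$-complete, already for convex hulls of finitely many rational points and ellipsoids. It remains undecidable if only semialgebraic summands are admitted. Finally, we obtain $\Pi^0_2$-completeness for the extremal points of the algebra of convex bodies inside a fixed semialgebraic body of dimension at least four, and hence for termination in convex sets of distributions over five or more states.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we study which convex bodies are Minkowski sums of other bodies. A body $K\subseteq\R^n$ is \emph{indecomposable} if $K=L+L'$ forces $L$ and $L'$ to be homothetic to $K$. The notion goes back to Gale~\cite{Gale}. In the plane, the indecomposable bodies are the points, segments and triangles~\cite{Meyer72,Silverman}. For $n\geq 3$, most bodies in the sense of Baire category are indecomposable~\cite[Theorem~3.2.14]{Schneider}. For polytopes, indecomposability is a rank condition on a finite linear system~\cite{McMullen,Meyer74}, and increasingly strong combinatorial criteria have been found, see e.g.~\cite{Shephard,Kallay,PY} and recently~\cite{PP,HPS}. Beyond polytopes much less is known, see~\cite{Sallee} and~\cite[Section~3.2]{Schneider}.

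The same question arises in the semantics of probabilistic automata. Viewed as transformers of belief states, these are coalgebras for the nonempty convex powerset $\CSS$ on convex algebras~\cite{BSS}. Adding termination means extending a convex algebra $\CSS\mathbb D$ by one point. Sokolova and Woracek~\cite{SW} classified these extensions. When $D$ is a convex body, one family in their list is parametrised by the extremal points of the algebra $\mathcal K(D)$ of convex bodies contained in $D$. When $D$ is a simplex of distributions, these extremal points correspond, singletons aside, to the homothety classes of indecomposable bodies. They record the description of $\Ext\mathcal K(D)$ and the description of indecomposable bodies as open problems~\cite[Remarks~8.5 and~8.7]{SW}. For strictly convex planar $D$, the first was solved in~\cite{Grz}.

The least one would expect from a description is that it applies to bodies given by finitely many polynomial inequalities. We therefore ask:
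\begin{enumerate}
\item Can the indecomposable semialgebraic bodies be recognised, or at least listed?
\item Does it help to admit only semialgebraic summands?
\item Can $\Ext\mathcal K(D)$, and with it termination, be described effectively?
\end{enumerate}

In every dimension $n\geq4$ the answers are negative, and we determine the exact complexity.
\begin{enumerate}
\item Indecomposability is $\Pi^0_2$-complete, already for convex hulls of finitely many rational points and ellipsoids, see Theorem~\ref{thm:complete} in Section~\ref{sec:problem}. Thus neither the indecomposable nor the decomposable bodies can be listed, and neither property always has a finite certificate.
\item The existence of a nontrivial decomposition into semialgebraic bodies is $\Sigma^0_1$-complete, see again Theorem~\ref{thm:complete}. Moreover, some semialgebraic bodies are decomposable but have no such decomposition.
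\item Membership in $\Ext\mathcal K(D)$ is $\Pi^0_2$-complete for \emph{every} semialgebraic body $D$ of dimension at least four that is defined over $\Q$, see Theorem~\ref{thm:ext} in Section~\ref{sec:termination}. This covers distributions over five or more states.
\end{enumerate}
The case $n=3$ is not settled here.

The proof rests on a propagation phenomenon. If the boundary of $K$ contains a piece of a flat ellipsoid, then a summand may deform this piece, but the deformation is passed on to the neighbouring pieces. In the space of normal vectors it travels along polygonal rays. We construct bodies whose rays carry out a computation.

Several ingredients are borrowed. Encoding stacks in real coordinates and computing with rays is due to Moore~\cite{Moore} and to Reif, Tygar and Yoshida~\cite{RTY}. Making a computation reversible by recording its history, and then running it backwards, is due to Lecerf and Bennett~\cite{Lecerf,Bennett}. Rigidity through chains of triangles is Shephard's method~\cite{Shephard}, and we use the lifting of power diagrams to a paraboloid, see~\cite{Aurenhammer}. The closest hardness result we know is the NP-completeness of decomposing lattice polygons into lattice polygons~\cite{GL}, which is a problem about integrality. To our knowledge, no undecidability result for Minkowski decomposition was known.

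The proofs need only basic convex geometry, basic computability theory, and Tarski's decision procedure for the real field. The longest geometric argument is deferred to Section~\ref{sec:geometry}.

\section{Convex Bodies}

A \emph{convex body} is a nonempty compact convex set $K\subseteq\R^n$. Its support function and its face in direction $\xi$ are
\[
h_K(\xi)=\max_{p\in K}\langle p,\xi\rangle,\qquad F(K,\xi)=\{p\in K\mid\langle p,\xi\rangle=h_K(\xi)\}.
\]
Both are additive in $K$. The support functions are exactly the sublinear functions on $\R^n$. The function $h_K$ is differentiable at $\xi$ if and only if $F(K,\xi)$ is a single point, which then is the gradient. See~\cite[Section~1.7]{Schneider}. Throughout, \emph{homogeneous} means positively homogeneous of degree one.

\begin{defi}
A decomposition $K=L+L'$ into convex bodies is \emph{trivial} if $L=\lambda K+t$ for some $\lambda\in[0,1]$ and $t\in\R^n$. In this case $L'=(1-\lambda)K-t$. The body $K$ is \emph{indecomposable} if all its decompositions are trivial.
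\end{defi}

Equivalently, the decomposition is trivial if $h_L-\lambda h_K$ is linear for some real $\lambda$.

A \emph{rational ellipsoid} is the image of a Euclidean unit ball under an affine map with rational coefficients. It may be lower dimensional. A semialgebraic body is given to an algorithm as a parameter-free first-order formula over the ordered field $\R$. Semialgebraic summands may have arbitrary real parameters. We use freely that the theory of $\R$ is decidable~\cite{Tarski}.

The following two facts are standard.

\begin{lem}\label{lem:phi}
Let $K=L+L'$.
\begin{enumerate}
\item For each extremal point $p$ of $K$ there is exactly one $\varphi(p)\in L$ with $p-\varphi(p)\in L'$. If $p\in F(K,\xi)$, then $\varphi(p)\in F(L,\xi)$.
\item If $F(K,\xi)$ is a segment $[p,q]$, then $\varphi(p)-\varphi(q)$ is a multiple of $p-q$.
\item If $F(K,\xi)$ is a triangle, then there are $\lambda\in\R$ and $t\in\R^n$ with $\varphi(p)=\lambda p+t$ at its three vertices.
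\end{enumerate}
\end{lem}

\begin{proof}
\hfill
\begin{enumerate}
\item If $p=l_1+l_1'=l_2+l_2'$, then $p$ is the midpoint of $l_1+l_2'$ and $l_2+l_1'$. Hence $l_1=l_2$. The second claim follows from $h_K=h_L+h_{L'}$.
\item The face $F(L,\xi)$ is a summand of $[p,q]$, so it lies on a parallel line.
\item Apply (2) to the edges of the triangle $F(L,\xi)+F(L',\xi)$. The three differences of $\varphi$ sum to zero, so the three factors agree.\qedhere
\end{enumerate}
\end{proof}

\begin{lem}\label{lem:ruled}
Let $f\colon\R^n\to\R$ be convex and let $U$ be open and connected. If $f$ is affine on every segment in $U$ parallel to $v$, then the derivative $\partial_vf$ is constant on $U$.
\end{lem}

\begin{proof}
Locally in $U$, mollifications of $f$ have the same properties. Their Hessians $H$ are positive semidefinite with $\langle Hv,v\rangle=0$, so $Hv=0$. Passing to the limit, $\partial_vf$ is locally constant.
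\end{proof}

\section{The Problem and the Main Results}\label{sec:problem}

\noindent\fbox{\parbox{0.97\textwidth}{Let $K\subseteq\R^n$ be a semialgebraic convex body. Can one decide whether $K$ is indecomposable? If not, how hard is this question?}}
\medskip

Our Turing machines take natural numbers as inputs. On each input they accept, reject, or run forever.

\begin{thm}\label{thm:main}
Let $n\geq4$. From a Turing machine $M$ one can compute a convex body $K_M\subseteq\R^n$ with nonempty interior, given as the convex hull of finitely many rational points and rational ellipsoids, such that:
\begin{enumerate}
\item $K_M$ is indecomposable if and only if $M$ rejects every input.
\item $K_M$ has a nontrivial decomposition into semialgebraic bodies if and only if $M$ accepts some input.
\end{enumerate}
\end{thm}

The proof occupies Sections~\ref{sec:flow}--\ref{sec:proof} and Section~\ref{sec:geometry}. We first draw the consequences.

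\begin{thm}\label{thm:complete}
Let $n\geq 4$. For semialgebraic convex bodies in $\R^n$, indecomposability is $\Pi^0_2$-complete, and having a nontrivial decomposition into semialgebraic bodies is $\Sigma^0_1$-complete. Both statements remain true for convex hulls of finitely many rational points and rational ellipsoids.
\end{thm}

\begin{proof}
Rejecting every input is $\Pi^0_2$-complete and accepting some input is $\Sigma^0_1$-complete, see~\cite{Rogers}. So hardness follows from Theorem~\ref{thm:main}.

The second problem is in $\Sigma^0_1$. Indeed, for two formulas with real parameters one can decide whether some choice of the parameters yields a nontrivial decomposition of $K$.

For the first problem, let $\rho\in\Q$ bound the diameter of $K$. For $\pi=(\xi,\zeta)\in\Q^n\times\Q^n$ write $\Delta g(\pi)=g(\xi)+g(\zeta)-g(\xi+\zeta)$. Consider the following countable system in real unknowns $g(\xi)$, $\xi\in\Q^n$:
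\begin{equation}\label{eq:system}
g(q\xi)=qg(\xi)\ \ (q\in\Q_{\geq0}),\qquad|g(\xi)|\leq\rho|\xi|,\qquad0\leq\Delta g\leq\Delta h_K.
\end{equation}
Every summand of $K$ has a translate whose support function solves~\eqref{eq:system}. Conversely, for a solution $g$, both $g$ and $h_K-g$ are sublinear and Lipschitz on $\Q^n$, so they extend to support functions. The resulting decomposition is trivial exactly when $\Delta g$ is a multiple of $\Delta h_K$. Hence $K$ is decomposable if and only if, for some $\pi,\pi'$ and some rational $\varepsilon>0$, the system~\eqref{eq:system} together with
\[
\Delta g(\pi)\,\Delta h_K(\pi')-\Delta g(\pi')\,\Delta h_K(\pi)\geq\varepsilon
\]
is solvable. By Tychonoff's theorem this means that every finite subsystem is solvable, and solvability of a finite subsystem is decidable. Thus decomposability is in $\Sigma^0_2$.
\end{proof}

\begin{exa}
Here are three instances of these theorems in $\R^4$.
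\begin{enumerate}
\item If $M$ never halts, then $K_M$ is decomposable, but it is indecomposable within the semigroup of semialgebraic convex bodies.
\item Let $M$ search for a pair of twin primes above its input, and reject when it finds one. Then $K_M$ is indecomposable if and only if there are infinitely many twin primes.
\item Take any recursively axiomatised theory that proves only true statements about indecomposability of the bodies $K_M$. Then some $K_M$ is indecomposable, and some other $K_M$ is decomposable, without the theory proving it. Otherwise we could enumerate one of the two classes.
\end{enumerate}
\end{exa}

\section{Reversible Flowcharts}\label{sec:flow}

\begin{defi}
A \emph{flowchart} consists of finitely many \emph{nodes} and directed \emph{wires}. Every node has an index $j\in\{1,2\}$ and three ports: a \emph{stem} and two \emph{branches}, labelled $0$ and $1$. In a \emph{pop node} the stem is incoming and the branches are outgoing. In a \emph{push node} it is the other way round. Every port holds exactly one end of a wire. Wires may have loose ends.

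A \emph{configuration} is a wire together with two finite binary words, the stacks. If the wire enters a pop node of index $j$, a step removes the first letter $i$ of stack $j$ and moves to the wire at branch $i$. If it enters branch $i$ of a push node of index $j$, a step prefixes $i$ to stack $j$ and moves to the wire at the stem. No step is possible at a loose end or when an empty stack is to be popped. A \emph{run} is a sequence of consecutive steps.
\end{defi}

Reversing all wires of a flowchart $\Fl$ exchanges pop and push nodes. This gives a flowchart $\Fl^{\rm rev}$ whose runs are the runs of $\Fl$ read backwards.

\begin{lem}\label{lem:flow}
From $M$ one can compute a flowchart $\Fl$ with a wire $\win$ that has no source and a wire $\wout$ that has no target, such that:
\begin{enumerate}
\item Some run from $\win$ reaches $\wout$ if and only if $M$ accepts some input.
\item Some run from $\win$ is infinite if and only if $M$ runs forever on some input.
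\end{enumerate}
In both statements the initial stacks are arbitrary.
\end{lem}

\begin{proof}
We first replace $M$ by a one-tape machine that tolerates garbage. It encloses the maximal block $1^m$ starting at its head in two markers, and simulates $M$ on $m$ between them. When it needs room, it moves a marker outwards and erases the vacated cell. On any finite tape it thus behaves like $M$ on some input, and every input occurs. We may assume that the head moves in every step, that the initial state $q_0$ is never re-entered, and that the accepting state $q_{\rm acc}$ is entered only by moves to the right.

Our letters are the tape symbols, a bottom symbol $\$$, and one \emph{history letter} for each triple $(q,j,a)$. Here $q$ is a non-halting state, $j\in\{1,2\}$, and $a$ is a tape symbol or $\$$. We code the letters by binary words of equal length and write $\bar j=3-j$.

There is a wire $(q,j)$ for each state $q$ and each $j$. It has the following meaning. After deleting history letters, stacks $1$ and $2$ hold the tape to the left and to the right of a cut, and the head is on the first symbol of stack $j$. For non-halting $q$, this wire enters a tree of pop nodes that reads one letter from stack $j$. Then we proceed as follows.
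\begin{itemize}
\item If it is a history letter and $q\neq q_0$, push it on stack $\bar j$ and return to $(q,j)$.
\item If it is a tape symbol or $\$$, call it $a$. If $a=\$$, push it back and treat it as a blank. Suppose that the machine writes $b$, enters $q'$, and moves towards side $j'$. Push the history letter $(q,j,a)$ and then $b$ on stack $\overline{j'}$, and go to $(q',j')$.
\item In all other cases stop at a loose end.
\end{itemize}
The words pushed on arrival at a given wire $(q',j')$ all go on the same stack. Read from the top, each is either a history letter, or a tape symbol followed by the history letter of the instruction used. They are distinct and form a prefix code. Hence one tree of push nodes performs these pushes and merges all paths into $(q',j')$. Unused ports receive wires with a loose end.

Let $\win=(q_0,2)$ and $\wout=(q_{\rm acc},2)$. Cut each initial stack at its first $\$$ or its first invalid or incomplete code word. A run from $\win$ simulates the machine on the resulting finite tape for as long as the run lasts. Every phase of skipping history letters is finite. This proves the ``only if'' statements. For the converses, start with the stacks $\$$ and $1^m\$$.
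\end{proof}

Let $\Fl^\circ$ be the union of $\Fl$ and $\Fl^{\rm rev}$ in which the two copies of $\win$ are identified, and so are the two copies of $\wout$. Thus $\wout$ is the only wire from $\Fl$ to $\Fl^{\rm rev}$, and $\win$ is the only wire back. Fix $\Lambda=40$. The \emph{gain} of a node is $\Lambda$ if it belongs to $\Fl$, and $1/\Lambda$ if it belongs to $\Fl^{\rm rev}$.

\section{Circuits and Their Convex Bodies}\label{sec:circuits}

From now on $d=n-1\geq3$. We write $\xi=(x,r)\in\R^d\times\R$ and identify $x\in\R^d$ with $(x,1)$. The cone over $X\subseteq\R^d$ is $\widehat X=\{(rx,r)\mid x\in X,\ r>0\}$. For $a\in\Z^d$, let $Q_a$ be the closed unit cube with centre $a$.

Let $\Gamma$ be a finite graph formed by edges of the coarse grid $3\Z^d$, with all degrees at most three. The points of $\Gamma\cap\Z^d$ and their cubes are called \emph{active}. Two active points are \emph{linked} if they have distance one, which happens exactly when they are consecutive on $\Gamma$. The relative interior of the common facet of two linked cubes is their \emph{window}. The \emph{tube} is the bounded open set
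\[
T=\R^d\setminus\bigcup\{Q_b\mid b\in\Z^d\text{ not active}\}.
\]
An active point has at most one coordinate that is not divisible by $3$, so no unit square of $\Z^d$ is entirely active. Therefore $T$ consists of the interiors of the active cubes and the windows.

\begin{defi}
A \emph{circuit} is such a graph $\Gamma$ together with a \emph{velocity} $v_a\in\Q^n\setminus\{0\}$ and a \emph{beam} $Z_a\subseteq\R^n$ for each active $a$, subject to the following conditions.
\begin{itemize}
\item[(C1)] Neither $v_a$ nor $-v_a$ lies in $\widehat Q_a$.
\item[(C2)] If $a,b$ are linked, then $v_a$ and $v_b$ point strictly to the same side of the linear hyperplane spanned by their window.
\item[(C3)] Every cycle of $\Gamma$ contains linked points $a,b$ with $v_a=v_b$.
\item[(C4)] $Z_a$ is a finite union of closed rational polyhedral cones, $Z_a+\R v_a=Z_a$, and $Z_a\cap\widehat Q_a\subseteq\widehat T$.
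\end{itemize}
A \emph{trajectory} is a polygonal path in $\widehat T$ that moves with velocity $v_a$ inside $\widehat Q_a$.
\end{defi}

By (C1), a line parallel to $v_a$ meets $\widehat Q_a$ in a compact segment, if at all. By (C2), every point of $\widehat T$ lies on a unique maximal trajectory.

\begin{defi}
Consider a circuit.
\begin{itemize}
\item An \emph{invariant} is a continuous homogeneous function $w\colon\R^n\to\R$ that vanishes outside $\widehat T$ and is constant along trajectories.
\item A \emph{signal} is a family of homogeneous functions $w_a\colon\R^n\to\R$, one for each active $a$. Each $w_a$ is constant on lines parallel to $v_a$, is $C^2$ outside $\R v_a$, and vanishes outside $Z_a$. For linked $a,b$ we require $w_a=w_b$ on their window. The signal is \emph{nonzero} if some $w_a$ does not vanish identically on the windows of $Q_a$.
\end{itemize}
\end{defi}

The next proposition connects circuits with Minkowski addition. Its proof is given in Section~\ref{sec:geometry}.

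\begin{prop}\label{prop:body}
From a circuit one can compute a full-dimensional convex hull $K_0\subseteq\R^n$ of finitely many rational points and rational ellipsoids, and an integer $R_0$, with the following property. For every integer $R\geq R_0$, put
\[
p_\pm=(\pm R,0,\dots,0,-R^2),\qquad K=\conv(K_0\cup\{p_+,p_-\}).
\]
\begin{enumerate}
\item If $K=L+L'$, then $h_L-\lambda h_K-\langle t,\cdot\rangle$ is an invariant for some $\lambda\in\R$ and $t\in\R^n$.
\item Every nonzero signal yields a nontrivial decomposition $K=\frac12K^++\frac12K^-$. Here $K^\pm=\conv(K_0^\pm\cup\{p_+,p_-\})$, with bodies $K_0^\pm$ that can be taken arbitrarily close to $K_0$. If the signal is semialgebraic, then so are $K^+$ and $K^-$.
\end{enumerate}
\end{prop}

\section{From Flowcharts to Circuits}\label{sec:layout}

A \emph{frame} on a window is an isometric identification with $(0,1)^{d-1}$ such that the coordinate directions, followed by the direction of travel, are positively oriented. We write points of the cone over a framed window as $(y,r)$, where $y/r\in(0,1)^{d-1}$.

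The stacks will be stored in $y_1$ and $y_2$, by means of the maps
\[
\theta_0(s)=\frac{s+1}6,\qquad\theta_1(s)=\frac{s+4}6.
\]
They send $(0,1)$ to disjoint subintervals, and they send $I=[\frac16,\frac56]$ into itself. For a binary word $\alpha=i_1\cdots i_m$, put $\theta_\alpha=\theta_{i_1}\circ\dots\circ\theta_{i_m}$. Let $\theta_i^j$ be the map on $\R^{d-1}$ that applies $\theta_i$ to the $j$-th coordinate.

\begin{lem}\label{lem:layout}
From $\Fl^\circ$ one can compute a circuit whose graph is a drawing of $\Fl^\circ$, with all windows crossed in the direction of the wires, and with a framed window $G_u$, the \emph{gate}, on each wire $u$. For a node of index $j$ and gain $g$, the trajectories between the gates adjacent to its stem and to its branch $i$ are, up to positive scaling, exactly the following, where $y\in(0,1)^{d-1}$:
\begin{align*}
\text{pop node:}&\quad\text{from }(\theta_i^j(y),1)\text{ at the stem to }g\cdot(y,1)\text{ at the branch},\\
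\text{push node:}&\quad\text{from }(y,1)\text{ at the branch to }g\cdot(\theta_i^j(y),1)\text{ at the stem}.
\end{align*}
Those with $y\in I^{d-1}$ are called \emph{standard}. They stay inside the beams.
\end{lem}

\begin{proof}
\emph{Single cubes.} A cube entered through a framed window has local coordinates $(y,z)\in[0,1]^d$, with entrance $z=0$. They extend to linear coordinates $(y,z,r)$ on $\R^n$. We use the following velocities, where $\sigma\in\Q^{d-1}$ and $\kappa>0$ is rational.
\[
\begin{array}{l|l|l|l}
\text{cube}&\text{velocity}&\text{exit}&\text{effect}\\\hline
\text{shift}&(\sigma,1,0)&z=r&(y,r)\mapsto(y+r\sigma,r)\\
\text{cone}&(0,\Lambda,\Lambda-1)&z=r&(y,r)\mapsto(y,\Lambda r)\\
\text{turn}&(-e_j,\kappa,0)&y_j=0&y_j\mapsto\kappa y_j
\end{array}
\]
After a turn, $z$ serves as the new $j$-th coordinate. So the frame is carried along by the quarter rotation that takes the entrance to the exit. For $\kappa=1$, this rotation is also the effect on trajectories. By symmetry, such a \emph{plain turn} is available towards every side facet. A \emph{plain cube} is a shift with $\sigma=0$. All these velocities satisfy (C1), and they cross entrance and exit in the direction of travel, as (C2) requires.

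\emph{Devices.} The following devices can be inserted into a long straight stretch of $\Gamma$ with enough free space around it. Turns are placed at points of $3\Z^d$, with plain cubes between them. We write $e$ for the direction of the stretch.
\begin{itemize}
\item A \emph{scaler} follows the directions $e,-e_j,e,e_j,e$ and returns to the original line. Its first turn has ratio $\kappa$, and the others are plain. It restores the frame and multiplies $y_j$ by $\kappa$.
\item A \emph{twist} follows the directions $e,e_i,e_j,e,-e_i,e,-e_j,e$ with plain turns and returns to the original line. It rotates the frame by a quarter turn in the $(i,j)$-plane. These rotations generate all orientation preserving symmetries of $(0,1)^{d-1}$.
\item The \emph{expander} of an open rational box $B\subseteq(0,1)^{d-1}$ shifts the lower corner of $B$ to $0$ and then scales each coordinate. Exactly the trajectories starting in $B$ pass through it, and $B$ is mapped onto $(0,1)^{d-1}$.
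\item The \emph{amplifier} is a cone followed by the expander of $(0,1/\Lambda)^{d-1}$. All trajectories pass through it, and $(y,r)$ is mapped to $\Lambda(y,r)$.
\end{itemize}
Taking the mirror image of a device and negating all velocities gives a device with the inverse effect. The mirror image restores the orientation of the frames.

\emph{Nodes.} For a pop node of index $j$ we use a cube with velocity $(-e_j,2,0)$ and two exits. Normalise $r=1$. Trajectories with $y_j<\frac12$ leave through the side $y_j=0$ with new coordinate $2y_j$. On this exit we append the expander of the box $\frac13<y_j<\frac23$, which gives $6y_j-1=\theta_0^{-1}(y_j)$ in total. Trajectories with $y_j>\frac12$ leave through the opposite facet with new coordinate $y_j-\frac12$. There we append the expander of the box $\frac16<y_j<\frac13$, which gives $6y_j-4=\theta_1^{-1}(y_j)$. A push node is the inverse arrangement. On the stem of each node we place an amplifier or its inverse, according to the gain.

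\emph{Assembly.} Since $d\geq3$, we can draw $\Fl^\circ$ in the coarse grid with disjoint wires and with a T-junction at each node, branch $1$ being opposite to the stem. Magnify the drawing until there is room for all devices. Use plain turns and plain cubes elsewhere, including at loose ends. In the middle of each wire, insert twists so that the frames coming from its two ends agree, and let the gate be a window between two consecutive plain cubes. Every cycle passes a gate, so (C3) holds.

Finally, let $Z_a$ be the union of $\R v_a$ and all lines that extend segments of standard trajectories in $\widehat Q_a$. For each branch of each node, the standard trajectories enter $\widehat Q_a$, if at all, through the cone over a compact rational box. Hence $Z_a$ is a finite union of closed rational polyhedral cones. Its intersection with $\widehat Q_a$ consists of segments of trajectories, so (C4) holds.
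\end{proof}

\section{Decompositions and Computations}\label{sec:proof}

Let $K_M$ be the body $K$ that Proposition~\ref{prop:body} assigns to the circuit of Lemma~\ref{lem:layout}, for any $R\geq R_0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}; runs give decompositions]
Assume that $M$ does not reject some input. By Lemma~\ref{lem:flow}, $\Fl$ has a run $(u_k,\alpha_k,\beta_k)_{k\geq0}$ from $\win$ that is infinite or reaches $\wout$ at some time $m$. If $M$ accepts some input, we choose a run of the second kind.

For $k<0$, take the configuration with number $-k$, read in $\Fl^{\rm rev}$. This gives a run of $\Fl^\circ$ indexed by $\Z$, or a cyclic run indexed by $-m<k\leq m$. Put $r_k=\Lambda^{|k|}$. Then $r_{k+1}/r_k$ is the gain of step $k$. Set
\[
\Theta_k(y)=\big(\theta_{\alpha_k}(y_1),\theta_{\beta_k}(y_2),y_3,\dots,y_{d-1}\big).
\]
For $y\in I^{d-1}$, the points $r_k\cdot(\Theta_k(y),1)$ over the gates $G_{u_k}$ are joined by standard trajectories.

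Fix a nonzero semialgebraic $C^2$ function $\psi\geq0$ on $\R^{d-1}$ with support in $I^{d-1}$. Define
\[
\Psi_k(y,r)=\frac r{r_k}\,\psi\big(\Theta_k^{-1}(y/r)\big)\quad\text{for }r>0,
\]
and $\Psi_k(y,r)=0$ for $r\leq0$. At the $k$-th of the above points, $\Psi_k$ has the value $\psi(y)$, independently of $k$.

Suppose that step $k$ passes through the cube $Q_a$. Let $B_{a,k}\colon\R^n\to\R^d$ be the linear map with kernel $\R v_a$ that traces the trajectories of this step back to the gate $G_{u_k}$. Only finitely many different maps occur. Put
\[
w_a=\sum_k\Psi_k\circ B_{a,k},
\]
where the sum is over the steps passing through $Q_a$.

The stacks at time $k$ have length at most $|k|+O(1)$. So $\Psi_k(\cdot,1)$ has $C^2$-norm $O((36/40)^{|k|})$, and its support lies in $I^{d-1}$. Hence $w_a$ is $C^2$ outside $\R v_a$. It is homogeneous, constant along $v_a$, and vanishes outside $Z_a$.

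The $k$-th term vanishes on every window of $Q_a$ that step $k$ does not cross. On a window that it crosses, the term agrees with the corresponding term of the neighbouring cube. That term belongs to the same step or, at a gate, to the adjacent step. Thus $(w_a)$ is a signal, and it is nonzero because $\psi\geq0$. For a cyclic run the sums are finite, so the signal is semialgebraic.

By Proposition~\ref{prop:body}(2), $K_M$ is decomposable. If $M$ accepts some input, the summands can be chosen semialgebraic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}; decompositions give runs]
Let $K_M=L+L'$ be nontrivial. The invariant $w$ from Proposition~\ref{prop:body}(1) is then not identically zero. A trajectory on which $w\neq0$ leaves every cube through a window, both forwards and backwards, since $w$ is continuous and vanishes outside $\widehat T$. It therefore crosses infinitely many gates in both directions.

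Let $\Omega$ be the set of points $y$ of the gates with $w(y)\neq0$. It is nonempty and open in the union of the gates. Following trajectories to the next gate and normalising to $r=1$ defines a homeomorphism $\Phi\colon\Omega\to\Omega$. By homogeneity,
\begin{equation}\label{eq:gain}
w(\Phi(y))=w(y)/g,
\end{equation}
where $g$ is the gain of the node passed.

Every orbit of $\Phi$ visits $G_\win$. Otherwise, it either stays in $\Fl$ at all times, or stays in $\Fl^{\rm rev}$ from some time on. By~\eqref{eq:gain}, $|w|$ would tend to infinity along the backward orbit in the first case, and along the forward orbit in the second. But $w$ is bounded on the gates.

For $s\in(0,1)$, let $\alpha(s)$ be the longest word $\alpha$ with $s\in\theta_\alpha((0,1))$. It exists for all $s$ outside a null set, and $\alpha(\theta_i(s))=i\,\alpha(s)$. Call $y$ \emph{regular} if $\alpha(y_1)$ and $\alpha(y_2)$ exist. By Lemma~\ref{lem:layout}, the orbit of a regular point of $\Omega$ gives an infinite run of $\Fl^\circ$ with stacks $\alpha(y_1)$ and $\alpha(y_2)$.

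The nonempty open set $\Omega\cap G_\win$ contains a regular point. Its run either stays in $\Fl$ forever or reaches $\wout$. By Lemma~\ref{lem:flow}, $M$ does not reject some input. This completes the proof of (1).

Now assume in addition that $L$ is semialgebraic. Then so are $w$ and $\Omega$. Hence $\Omega$ has finitely many connected components, and $\Phi$ permutes them. Let $U\subseteq G_\win$ be a component, and choose $k\geq1$ with $\Phi^k(U)=U$. All points of $U$ pass through the same sequence of gates. Comparing $\sup_U|w|$ with itself via~\eqref{eq:gain} shows that the product of the $k$ gains is $1$. So the orbit of $U$ cannot stay in $\Fl$, and it reaches $G_\wout$. A regular point of $U$ now shows that $M$ accepts some input. This completes the proof of (2).
\end{proof}

\begin{rem}
The last paragraph uses only that $\Omega$ has finitely many components. Hence Theorem~\ref{thm:main}(2) also holds for summands definable in any o-minimal expansion of the real field, cf.~\cite{vdD}.
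\end{rem}

\section{Termination in Convex Sets of Distributions}\label{sec:termination}

For a convex body $D$, let $\mathcal K(D)$ be the convex algebra of convex bodies contained in $D$, with the operations $pA+(1-p)B$. A body $C$ belongs to $\Ext\mathcal K(D)$ if $C=pA+(1-p)B$ with $p\in(0,1)$ and $A,B\in\mathcal K(D)$ implies $A=B=C$.

\begin{thm}\label{thm:ext}
Let $D$ be a semialgebraic convex body of dimension at least four that is defined over $\Q$. For semialgebraic $C\in\mathcal K(D)$, the question whether $C\in\Ext\mathcal K(D)$ is $\Pi^0_2$-complete.
\end{thm}

\begin{proof}
The body $C$ is not extremal if and only if there is a function $g$ such that $g$ and $2h_C-g$ are sublinear and at most $h_D$, and $g(\xi)\geq h_C(\xi)+\varepsilon$ for some rational $\xi$ and some rational $\varepsilon>0$. As in the proof of Theorem~\ref{thm:complete}, this is a $\Sigma^0_2$ condition.

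For hardness, let $n=\dim D$. Choose two distinct extremal points $q_\pm$ of $D$, and a relative interior point not on the line through them, all with algebraic coordinates. Introduce algebraic affine coordinates on the affine hull of $D$ in which the interior point is $0$ and $q_\pm=(\pm1,0,\dots,0,-1)$.

The linear map $\delta(x,r)=(x/R,r/R^2)$ sends $p_\pm$ to $q_\pm$. Given $M$, compute $R\geq R_0$ so large that $\delta(K_0)$ lies in the interior of $D$. Put $C=\delta(K_M)\in\mathcal K(D)$.

If $M$ does not reject some input, then Section~\ref{sec:proof} provides a nonzero signal. By Proposition~\ref{prop:body}(2), we can choose $K^\pm$ with $\delta(K^\pm)\subseteq D$. So $C$ is not extremal.

If $M$ rejects every input, then $C$ is indecomposable. Let $C=pA+(1-p)B$ in $\mathcal K(D)$, with $p\in(0,1)$. Then $A=\lambda C+t$ and $B=\lambda'C+t'$, where $p\lambda+(1-p)\lambda'=1$ and $pt+(1-p)t'=0$. Thus $q_\pm$ is a proper convex combination of the points $\lambda q_\pm+t$ and $\lambda'q_\pm+t'$ of $D$. Since $q_\pm$ is extremal, $\lambda q_\pm+t=q_\pm$ for both signs. Hence $\lambda=1$ and $t=0$, so $A=B=C$.
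\end{proof}

Let $\CSS\mathbb D$ be the convex algebra of all nonempty convex subsets of $D$. A \emph{one-point extension} is a convex algebra structure on $\CSS\mathbb D\cup\{*\}$ that extends the given one. Its \emph{set of adherence} consists of those $A\in\CSS\mathbb D$ with $pA+(1-p)*=*$ for all $p\in(0,1)$. These are the behaviours that are swallowed by termination. We use three results of~\cite{SW}.
\begin{itemize}
\item Every extremal point $C$ of $\CSS\mathbb D$ gives an extension with set of adherence $\{C\}$ \cite[Example~3.1.4]{SW}.
\item If $\{C\}$ is the set of adherence of an extension, then $C$ is an extremal point of $\CSS\mathbb D$ \cite[Lemmas~2.13 and~4.2]{SW}.
\item A body $C\in\mathcal K(D)$ is extremal in $\CSS\mathbb D$ if and only if it is extremal in $\mathcal K(D)$ \cite[Lemma~9.3]{SW}.
\end{itemize}
Together with Theorem~\ref{thm:ext}, they give the following.

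\begin{cor}
Let $S$ be a finite set with at least five elements, and let $\mathbb D_S$ be the simplex of distributions over $S$. For a closed convex semialgebraic set $C\in\CSS\mathbb D_S$, the question whether $\CSS\mathbb D_S$ has a one-point extension with set of adherence $\{C\}$ is $\Pi^0_2$-complete.\qed
\end{cor}

\section{Proofs of the Geometric Arguments in Proposition~\ref{prop:body}}\label{sec:geometry}

Fix a circuit. Choose $N\equiv2\pmod3$ with $\Gamma\subseteq[-N+2,N-2]^d$. The points of $\Z^d\cap[-N,N]^d$ that are not active are called \emph{idle}. Put
\[
\ell_a(x,r)=\langle a,x\rangle-\tfrac12|a|^2r.
\]
On $\R^d$ we have $\ell_a(x)-\ell_b(x)=\frac12(|x-b|^2-|x-a|^2)$. So $Q_a$ is the set on which $\ell_a$ is the largest of these functions.

For active $a$ we need rational linear maps $A_a\colon\R^n\to\R^d$ with kernel $\R v_a$ such that
\begin{equation}\label{eq:match}
A_a=A_b\text{ on }\{\ell_a=\ell_b\}\qquad\text{whenever $a,b$ are linked and }v_a\neq v_b.
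\end{equation}
By (C3), these links form a forest on the active points. Choose $A_a$ freely at one root of each tree. Passing from $a$ to $b$, define $A_b$ by~\eqref{eq:match} and $A_bv_b=0$. By (C2), this is well defined, and $A_b$ has rank $d$.

Let $\gamma,\eta>0$ be rational parameters. Set
\[
\gamma_a=\begin{cases}0,&a\text{ idle with even coordinate sum},\\ \gamma,&a\text{ idle with odd coordinate sum},\\ 3\gamma,&a\text{ active},\end{cases}
\]
and put $c_a=(a,-\tfrac12|a|^2-\gamma_a)$ and $f_a(\xi)=\langle c_a,\xi\rangle=\ell_a(\xi)-\gamma_ar$. Define
\[
h_a(\xi)=f_a(\xi)\quad(a\text{ idle}),\qquad h_a(\xi)=f_a(\xi)+\eta|A_a\xi|\quad(a\text{ active}).
\]
Then $h_a$ is the support function of a set $E_a$, which is the point $c_a$ or a flat rational ellipsoid centred at $c_a$. Let $K_0$ be the convex hull of all $E_a$, so that its support function is $h=\max_ah_a$. It is full dimensional, since the idle points $c_a$ lie on no hyperplane. Define the \emph{cells}
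\[
V_a=\{\xi\neq0\mid h_a(\xi)=h(\xi)\},\qquad U_a=\{\xi\mid h_a(\xi)>h_b(\xi)\text{ for all }b\neq a\}.
\]
For active $a$, let $T_a\subseteq T$ be the interior of the union of $Q_a$ and the cubes linked to it.

\begin{lem}\label{lem:param}
One can compute $\gamma$ and $\eta$ such that the following properties hold.
\begin{itemize}
\item[(P1)] The sets $E_a$ are pairwise disjoint. If $a,b$ are linked and $v_a\neq v_b$, then
\[
|(h_a-h_b)-(\ell_a-\ell_b)|\leq\tfrac12|\ell_a-\ell_b|\quad\text{on }\R^n.
\]
\item[(P2)] If $a$ is active, then $V_a\subseteq\widehat T_a$. For each $x\in V_a\cap\R^d$, the half-open segment $[a,x)$ lies in $U_a$.
\item[(P3)] If $a\neq b$ are active and $\xi\in V_a\cap V_b$, then $a,b$ are linked, and both lines $\xi+\R v_a$ and $\xi+\R v_b$ meet the cone over their window.
\item[(P4)] If $a$ is active and $b$ is idle, then $V_b\cap Z_a\cap(V_a\cup\widehat Q_a)=\emptyset$.
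\item[(P5)] For each unit square of idle points, the four points $c_a$ are the vertices of two triangles $F(K_0,x)$, $x\in[-N,N]^d$, with a common edge.
\item[(P6)] For each active $a$ there is $x\in V_a\cap\R^d$ such that $F(K_0,x)$ is a triangle with vertices $\nabla h_a(x)$, $c_b$, $c_{b'}$, where $b,b'$ are idle.
\end{itemize}
\end{lem}

\begin{proof}
All properties are first-order statements about $\gamma$ and $\eta$. So it is enough to show that they hold for small $\gamma$ and, given $\gamma$, for small $\eta$. We can then find suitable values by search.

Property (P1) follows from~\eqref{eq:match}, since $|A_a\xi-A_b\xi|$ is bounded by a constant times $|\ell_a(\xi)-\ell_b(\xi)|$.

Next consider the limiting case $\eta=0$, and let $a$ be active. If $x\notin Q_a$, then a neighbour $b$ of $a$ has $\ell_b(x)>\ell_a(x)$, and hence $f_b(x)>f_a(x)$. If $x\in Q_a\cap Q_b$ with $b$ idle, then again $f_b(x)>f_a(x)$, because $\gamma_b<\gamma_a$. Thus $V_a\cap\R^d$ is a compact subset of $Q_a\cap T$. For small $\gamma$, it is a neighbourhood of $a$. Since $V_a\cup\{0\}$ is a convex cone, it follows that $V_a$ has no points with $r\leq0$.

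This gives the inclusion in (P2) and property (P3) for $\eta=0$. By (C4), we have $\ell_a>\ell_b$ on the compact set $Z_a\cap Q_a$ for all idle $b$. So $f_a>f_b$ there for small $\gamma$, which gives (P4) for $\eta=0$.

These three statements persist for small $\eta>0$. Indeed, as $\eta\to0$, every accumulation point of unit vectors in $V_a$ lies in the limiting cell. Moreover, $\widehat T_a$ is open, the condition on $\xi$ in (P3) is open by (C2), and $Z_a$ is closed.

For the second part of (P2), let $b\neq a$ and write $h_a-h_b=f_a-f_b+\epsilon$. On $[-N,N]^d$, the function $\epsilon$ and its Lipschitz constant are $O(\eta)$. With $x_\tau=a+\tau(x-a)$ and $0\leq\tau<1$ we get
\begin{align*}
(h_a-h_b)(x_\tau)-\tau(h_a-h_b)(x)&=(1-\tau)(f_a-f_b)(a)+\epsilon(x_\tau)-\tau\epsilon(x)\\
&\geq(1-\tau)\big(\tfrac12-3\gamma-O(\eta)\big)>0.
\end{align*}
As $(h_a-h_b)(x)\geq0$, this shows $x_\tau\in U_a$.

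For (P5), use coordinates $(s,s')$ in the plane of the square, with origin at its centre. Up to a common summand, the four functions $\ell_a$ are $\frac12(\pm s\pm s')$. We may assume that the two corners with equal signs are the even ones. At each of the points $(s,s')=\pm(\gamma,-\gamma)$, exactly these two corners and one odd corner maximise $f_a$, and the odd corner depends on the sign. All functions $h_b$ from outside the square are smaller by at least $\frac12-O(\gamma+\eta)$. This gives the two triangles.

For (P6), note that $a$ has at most three links. So it has idle neighbours $b=a+e$ and $b'=a+e'$ with $e\perp e'$. On the line $a+\tau(e+e')$ we have $f_b=f_{b'}$ and
\[
f_a-f_b=\tfrac12-\tau-\mu,\qquad\text{where }\mu=3\gamma-\gamma_b\geq2\gamma.
\]
At the zero $\tau=\frac12-\mu$ we have $f_a-f_{a+e+e'}\geq2\mu-3\gamma\geq\gamma$, and all remaining functions are smaller than $f_a$ by at least $\frac12-O(\gamma)$. For small $\eta$, the intermediate value theorem gives a nearby point $x$ of the line at which exactly $h_a$, $h_b$, $h_{b'}$ are maximal. By (C1), $h_a$ is differentiable at $x$. Its gradient is close to $c_a$, so the face is a nondegenerate triangle.
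\end{proof}

Choose $R_0$ so large that the following holds for all $R\geq R_0$. On $[-N,N]^d$, the functions $h_\pm=\langle p_\pm,\cdot\rangle$ are strictly below the maximum of the idle $h_b$. Moreover, the first coordinates of the points of $K_0$ lie strictly between $-R$ and $R$.

From now on $h=h_K$, and the cells refer to $K$, with two additional indices $\pm$. The active cells and the triangles of (P5) and (P6) do not change. The cells $V_\pm$ have interior points and are disjoint from the cone over $[-N,N]^d$. So (P1)--(P6) remain true, and (P4) also holds for $b=\pm$.

\begin{proof}[Proof of Proposition~\ref{prop:body}; summands give invariants]
Let $K=L+L'$, and let $\varphi$ be the map from Lemma~\ref{lem:phi}.

\emph{Step 1: There are $\lambda,t$ with $\varphi(c_a)=\lambda c_a+t$ for all idle $a$.} By (P5) and Lemma~\ref{lem:phi}(3), there is such a pair $(\lambda,t)$ for each idle unit square. It is determined by any two corners. Hence there is a single pair for each box of idle lattice points that has at least two points in every direction.

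We obtain such a box by restricting two coordinates to sets of the form $\{3k+1,3k+2\}$ and leaving the others free in $[-N,N]$. Two of these boxes that share one restriction, and have their second restrictions in different coordinates, have at least two common points. Since $d\geq3$, any two of the boxes are connected by a chain of such overlaps. So one pair $(\lambda,t)$ works for all points with at least two coordinates not divisible by $3$.

If an idle point $a$ has exactly one coordinate not divisible by $3$, choose two other coordinates $i,j$. The points $a+e_i$, $a+e_j$, $a+e_i+e_j$ are already covered, and their square covers $a$. If $a\in3\Z^d$ is idle, then no edge of $\Gamma$ ends at $a$. So $a+e_1$, $a+e_2$, $a+e_1+e_2$ are idle and already covered, and the same argument applies.

\emph{Step 2: $\varphi(p_\pm)=\lambda p_\pm+t$.} Let $P$ be the polytope spanned by $p_+$, $p_-$ and the idle points $c_a$. Let $\xi\neq0$ with $p_+\in F(P,\xi)$. If an active $h_a$ were at least $h_P$ at $\xi$, then $\xi$ would lie in an active cell, and hence in $\widehat T$. But there $h_+<h_P$. Therefore $F(K,\xi)=F(P,\xi)$, so all edges of $P$ at $p_+$ are faces of $K$.

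At least two of these edges end in idle points, and they are not parallel. By Lemma~\ref{lem:phi}(2) and Step~1, the vector $\varphi(p_+)-\lambda p_+-t$ is parallel to both. So it is zero. The same argument applies to $p_-$.

Put $w=h_L-\lambda h-\langle t,\cdot\rangle$. By Steps~1 and~2 and Lemma~\ref{lem:phi}(1), $w$ vanishes on all cells that are not active. By (P2), it vanishes outside $\widehat T$.

\emph{Step 3: $\partial_{v_a}w=0$ on $U_a$ for active $a$.} The open cone $U_a$ is connected by (P2). On it, $h_L+h_{L'}=h_a$ is affine along $v_a$. Hence so are the convex functions $h_L$ and $h_{L'}$. By Lemma~\ref{lem:ruled}, $\partial_{v_a}w$ is constant on $U_a$.

Let $x$ be the point from (P6), and put $p=\nabla h_a(x)$. This is an extremal point of $K$. By Lemma~\ref{lem:phi}(3) and Step~1, $\varphi(p)=\lambda p+t$. Now let $\xi\to x$ along $[a,x)\subseteq U_a$. At such $\xi$ the function $h$ is differentiable, hence so are $h_L$ and $h_{L'}$, and
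\[
\nabla h_L(\xi)+\nabla h_{L'}(\xi)=\nabla h_a(\xi)\to p.
\]
Compactness and the uniqueness in Lemma~\ref{lem:phi}(1) give $\nabla h_L(\xi)\to\varphi(p)$. Thus $\nabla w(\xi)\to0$, and the constant is zero.

\emph{Step 4: $w$ is constant along trajectories.} Let $a$ be active. At almost every $\xi$ in the interior of $\widehat Q_a$, the function $h$ is differentiable. Since the sets $E_b$ and the points $p_\pm$ are pairwise disjoint, such a point $\xi$ lies in some $U_b$.

If $b$ is not active, then $w=0$ near $\xi$. If $b$ is active, then by (P2) it equals $a$ or is linked to $a$. In the latter case $\ell_a(\xi)>\ell_b(\xi)$ while $h_a(\xi)<h_b(\xi)$, so (P1) forces $v_b=v_a$. In all cases $\partial_{v_a}w(\xi)=0$, using Step~3 when $b$ is active. As $w$ is Lipschitz, it is constant on all segments in $\widehat Q_a$ parallel to $v_a$. Hence $w$ is an invariant.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:body}; signals give summands]
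Let $(w_a)$ be a nonzero signal, and put $w_a=0$ for the indices that are not active. For active $a$ we can write $w_a=\tilde w_a\circ A_a$, where $\tilde w_a$ is homogeneous and $C^2$ on $\R^d\setminus\{0\}$.

On the unit sphere of $\R^d$, the Hessians of $\tilde w_a$ and of the Euclidean norm both annihilate the radial direction. The latter is the identity on the tangent space. Therefore $\eta|\cdot|\pm\varepsilon\tilde w_a$ is sublinear for small $\varepsilon>0$. Consequently,
\[
h^\pm=\max_a\,(h_a\pm\varepsilon w_a),
\]
with the maximum over all indices, are support functions of bodies $K^\pm$. These bodies have the form required in the proposition, and they are semialgebraic if the signal is.

We claim that there is a constant $\mu$ such that, for all indices $a,b$,
\begin{equation}\label{eq:dominate}
|w_a-w_b|\leq\mu\,(h_a-h_b)\quad\text{on }V_a.
\end{equation}
By homogeneity and compactness, it suffices to bound $|w_a-w_b|$ by a multiple of $|h_a-h_b|$ near each $\xi\in V_a$. This is clear if $a=b$ or $\xi\notin V_b$. So let $a\neq b$ and $\xi\in V_a\cap V_b$. There are three cases.
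\begin{enumerate}
\item At most one of $a,b$ is active. By (P4), both $w_a$ and $w_b$ vanish near $\xi$.
\item Both are active and $v_a=v_b$. By (P3), for all $\xi'$ near $\xi$ the line $\xi'+\R v_a$ meets the cone over their window. Hence $w_a=w_b$ near $\xi$.
\item Both are active and $v_a\neq v_b$. By (P3) they are linked, and (P1) gives $\ell_a(\xi)=\ell_b(\xi)$. By (P3) and (C2), $\xi$ itself lies in the cone over their window. The function $w_a-w_b$ vanishes on this cone and is Lipschitz near $\xi$. So near $\xi$ it is bounded by a multiple of $|\ell_a-\ell_b|$, and $|\ell_a-\ell_b|\leq2|h_a-h_b|$ by (P1).
\end{enumerate}
This proves~\eqref{eq:dominate}. For $\varepsilon\mu\leq1$, it shows that $h^\pm=h_a\pm\varepsilon w_a$ on $V_a$. Hence $h^++h^-=2h$, that is, $K=\frac12K^++\frac12K^-$.

It remains to show that this decomposition is nontrivial. Choose linked $a,b$ and a point $x$ of their window with $w_a(x)=w_b(x)\neq0$. By (P4), every cell containing $x$ is active. By (P2), it is $V_a$ or $V_b$, since the only windows in $T_c$ are those of $Q_c$. Thus $h^+(x)\neq h(x)$.

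On the other hand, $h^+=h$ on $V_+$ and on $V_-$. If $h^+=\lambda h+\langle t,\cdot\rangle$, then $\lambda p_\pm+t=p_\pm$ for both signs. This gives $\lambda=1$ and $t=0$, a contradiction.
\end{proof}

\section{Conclusions}

We have shown that Minkowski indecomposability of semialgebraic convex bodies is $\Pi^0_2$-complete in every dimension at least four. The same holds for extremality in $\mathcal K(D)$. Hence the classification of termination in~\cite{SW} cannot be turned into an effective list once there are five states, although it can be made explicit for closed sets over two or three states.

Dimension three, which corresponds to four states, remains open. Our construction needs rays that pass each other without meeting. For a body in $\R^3$ the normal directions form a two-dimensional sphere, which leaves no room for this. It would be interesting to know whether the indecomposable semialgebraic bodies in $\R^3$ can be enumerated.

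\end{document}
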